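# A short proof of the Reading–Stella theorem on affine cluster scattering diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reading and Stella described the cluster scattering diagram of every acyclic exchange matrix of affine type. We give a short uniform proof of their theorem by factoring a single product of $n$ wall-crossing automorphisms. The real walls come from a three-case recursion, and the function on the imaginary wall comes from one comparison of coefficients. The proof uses neither Cambrian fans nor representation theory, and it does not assume the rank-two or finite-type cases.

## 1. Introduction

**Previous work.** Cluster scattering diagrams were defined by Gross, Hacking, Keel and Kontsevich [GHKK]. In affine rank two, the function on the limiting wall was computed by Reineke [Rei] and Reading [R20a]; Matsushita [Ma] gave another derivation. Acyclic finite type is treated in [R20a], and Bridgeland [Br] gave a Hall algebra construction in the skew-symmetric case.

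The explicit description in all acyclic affine types is due to Reading and Stella [RS]. To my knowledge theirs is the only proof, and it is the one quoted in the recent papers [RS26a, RS26b]. They write down the diagram and check consistency around each face of codimension two. The check uses the theory of sortable elements and Cambrian fans in infinite Coxeter groups [RSp11], the structure of the affine doubled Cambrian fan [RSp18], the known rank-two diagrams, and a separate calculation in type $A_{2k}^{(2)}$.

**What is new.** We prove the full theorem without any of these inputs and without any lemma of [RS]. We use only textbook facts about Coxeter groups and affine root systems, and the uniqueness statement that defines the cluster scattering diagram. There are three steps.

1. We define wall functions by factoring one group element, as in Kontsevich–Soibelman [KS]. Consistency is then automatic.
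2. These functions obey the recursion that defines sortable elements, and they are constant on shards. This gives all real walls.
3. We apply the factorization to one variable and compare coefficients. This gives the imaginary wall function in the uniform form $\sum_{k\ge0}(1+mk)y^{k\delta}$, where $m$ is the coefficient of the affine simple root in $\delta$. In particular, the rank-two formulas are reproved.

Section 7, which is not needed for the main theorem, deduces the results of [RS] on fans.

## 2. Statement

**Roots.** Let $B=(b_{ij})$ be an acyclic $n\times n$ exchange matrix, indexed so that $b_{ij}\ge0$ for $i<j$. Choose $d_i$ with $d_i^{-1}\in\mathbb Z_{>0}$ and $d_ib_{ij}=-d_jb_{ji}$. Let $V$ be a real vector space with basis $\alpha_1,\dots,\alpha_n$, and put $\alpha_i^\vee=\alpha_i/d_i$. These two bases span lattices $Q$ and $Q^\vee$. Let $Q^+$ be the set of nonzero vectors of $Q$ with nonnegative coordinates, and let $\rho_i\in V^*$ be the basis dual to the $\alpha_i^\vee$.

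Define a symmetric form $K$ and a skew form $\omega$ by
$$K(\alpha_i^\vee,\alpha_i)=2,\qquad K(\alpha_i^\vee,\alpha_j)=-|b_{ij}|\ \ (i\ne j),\qquad \omega(\alpha_i^\vee,\alpha_j)=b_{ij}.$$
The form $K$ determines a root system and a Weyl group $W$ with simple reflections $s_i$. Given $K$, the matrix $B$ is encoded by the Coxeter element $c=s_1\cdots s_n$, which we regard as a word. We write $\omega=\omega_c$ when $c$ varies. For primitive $\beta\in Q$, let $\beta^\vee$ be the primitive vector of $Q^\vee$ on the same ray. For a real root, $\beta^\vee=2\beta/K(\beta,\beta)$.

Throughout, $K$ is of affine or finite type; finite type occurs in inductions. Let $D=\{x\in V^*:x(\alpha_i)\ge0\text{ for all }i\}$, and let $\mathcal T=\bigcup_w wD$ be the Tits cone. A point $x\in\mathcal T$ is negative on a finite number $\ell(x)$ of positive roots. In finite type $\mathcal T=V^*$. In affine type $\mathcal T=\{x:x(\delta)>0\}\cup\{0\}$, where $\delta$ is the primitive positive imaginary root.

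**Scattering diagrams.** Fix a field $\Bbbk$ of characteristic zero. A *wall* $(\mathfrak d,f)$ consists of a rational polyhedral cone $\mathfrak d\subseteq\beta^\perp\subset V^*$ of dimension $n-1$, with $\beta\in Q^+$ primitive, and a series $f\in1+y^\beta\Bbbk[[y^\beta]]$. (Our $y$ is the $\hat y$ of [RS].) Crossing the wall from $x(\beta)>0$ to $x(\beta)<0$ applies the automorphism
$$[f]:\ z^\lambda y^\phi\longmapsto z^\lambda y^\phi f^{\lambda(\beta^\vee)+\omega(\beta^\vee,\phi)}$$
of $\Bbbk[z_1^{\pm1},\dots,z_n^{\pm1}][[y_1,\dots,y_n]]$, where $z_i=z^{\rho_i}$ and $y_i=y^{\alpha_i}$. The opposite crossing applies $[f]^{-1}$. Put
$$x_\beta=-\omega(\,\cdot\,,\beta)\in\beta^\perp .$$
The wall is *outgoing* if $-x_\beta\notin\mathfrak d$.

A *scattering diagram* is a collection of walls, finitely many of which are nontrivial to any given order in $y$. It is *consistent* if the composite of the crossings along a generic path depends only on the endpoints. By [GHKK, Theorem 1.12], up to equivalence there is a unique consistent diagram $\operatorname{Scat}^T(B)$ made of the walls $(\alpha_i^\perp,1+y_i)$ and outgoing walls.

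**Shards.** In a plane spanned by roots, the positive roots generate a cone whose extreme rays are spanned by two real roots, the *canonical* roots. They are said to *cut* every other positive root in that plane. Let $\operatorname{cut}(\beta)$ be the set of roots that cut $\beta$. The *shards* in $\beta^\perp$ are the closures of the components of $\beta^\perp\setminus\bigcup_{\gamma\in\operatorname{cut}(\beta)}\gamma^\perp$.

Let $\operatorname{inv}(w)$ be the set of positive roots that are negative on the interior of $wD$. The weak order on $W$ is inclusion of these sets. An element $j$ is *join-irreducible* if it covers exactly one element $j_*$. Then $\operatorname{inv}(j)\setminus\operatorname{inv}(j_*)$ is a single root $\beta_j$, and $\operatorname{Sh}(j)$ denotes the shard in $\beta_j^\perp$ containing $jD\cap j_*D$.

**Sortable elements.** Let $s$ be the first letter of $c$, and let $W_{\langle s\rangle}$ and $V_{\langle s\rangle}$ be the parabolic subgroup and coordinate subspace that omit $s$. The identity is *$c$-sortable*. If $s\le w$, then $w$ is $c$-sortable exactly when $sw$ is $scs$-sortable. If $s\not\le w$, then $w$ is $c$-sortable exactly when it lies in $W_{\langle s\rangle}$ and is $sc$-sortable. Let $J_c$ be the set of $c$-sortable join-irreducible elements.

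**The walls.** Define
$$\mathfrak d_\beta=\{x\in\beta^\perp: x(\gamma)\le0\text{ for all }\gamma\in\operatorname{cut}(\beta)\text{ with }\omega(\gamma,\beta)>0\}.$$
In affine type, with $\Phi_{\rm fin}$ the underlying finite root system, define
$$\mathfrak d_\infty=\{x\in\delta^\perp: x(\gamma)\le0\text{ for all }\gamma\in\Phi_{\rm fin}\text{ with }\omega(\gamma,\delta)>0\}.$$
Put $f_\beta=1+y^\beta$ for real $\beta$, and
$$f_\delta=\begin{cases}(1+y^\delta)(1-y^\delta)^{-2}&\text{in type }A_{2k}^{(2)},\\ (1-y^\delta)^{-2}&\text{otherwise.}\end{cases}$$
Let $\Phi_c^+$ consist of $\delta$ and the positive real roots whose $c$-orbit contains a root of *proper support*, meaning one with a zero coordinate. This is one of the equivalent descriptions of the positive part of the set of almost positive Schur roots [RS20, Proposition 3.13].

**Theorem 1** (Reading–Stella). *Let $B$ be acyclic of affine type.*

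1. *The diagram $\operatorname{Scat}^T(B)$ is the set of walls*
$$\mathfrak D=\{(\operatorname{Sh}(j),f_{\beta_j}):j\in J_c\}\cup\{(-\operatorname{Sh}(j),f_{\beta_j}):j\in J_{c^{-1}}\}\cup\{(\mathfrak d_\infty,f_\delta)\}.$$
2. *We have $\mathfrak D=\{(\mathfrak d_\beta,f_\beta):\beta\in\Phi_c^+\}$.*
3. *For $\beta\in\Phi_c^+$, the cone $\mathfrak d_\beta$ contains $x_\beta$ in its relative interior and is the union of the shards in $\beta^\perp$ containing $x_\beta$. For real $\beta$ there is exactly one such shard.*

Part (1) is Theorem 2.2 of [RS], in the arXiv numbering. Parts (2) and (3) give Theorems 2.3–2.6 there.

## 3. One group element and a recursion

Let $\mathfrak g=\prod_{\beta\in Q^+}\Bbbk X_\beta$, with bracket $[X_\beta,X_\gamma]=\omega(\beta,\gamma)X_{\beta+\gamma}$. It acts by derivations:
$$X_\beta(z^\lambda y^\phi)=\bigl(\lambda(\beta)+\omega(\beta,\phi)\bigr)z^\lambda y^{\phi+\beta}.$$
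Let $G=\exp\mathfrak g$. If $\beta^\vee=r\beta$ and $\log f=\sum a_ky^{k\beta}$, we regard $[f]$ as the element $\exp\sum(ra_k/k)X_{k\beta}$ of $G$. Put $T_\beta=[1+y^\beta]$. Identifying $X_\gamma$ with $y^\gamma$, the operator $\operatorname{Ad}[f]$ multiplies $X_\gamma$ by $f^{\omega(\beta^\vee,\gamma)}$.

For $M\subseteq V$ closed under addition, let $G_M$ be the subgroup with degrees in $M$. For $x\in V^*$, let $G_x^+,G_x^0,G_x^-$ be the subgroups with degrees on which $x$ is positive, zero and negative. Solving height by height shows that each $h\in G$ factors uniquely as
$$h=h_x^+h_x^0h_x^-,\qquad h_x^\bullet\in G_x^\bullet,$$
and that the factors lie in $G_M$ if $h$ does. We apply this to
$$g=T_{\alpha_1}T_{\alpha_2}\cdots T_{\alpha_n}.$$

Call $x$ *general* if $Q\cap\ker x$ has rank at most one. Such points are dense in every rational hyperplane. They remain general under $W$ and under restriction to coordinate subspaces. For general $x$, define $f_c(x)$ by
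$$g_x^0=[f_c(x)].$$
This is a series in $y^\beta$ if $x\in\beta^\perp$ with $\beta\in Q^+$ primitive, and it is $1$ otherwise.

We write "mod $N$" for "modulo terms of height greater than $N$". Let $\mathcal H_N$ be the finite arrangement of the hyperplanes $\beta^\perp$ with $\beta\in Q^+$ of height at most $N$. Mod $N$, the factors of $g$ depend only on the face of $\mathcal H_N$ containing $x$. The next lemma is the observation of [KS]; see also [GHKK, §1.2].

**Lemma 2.** *Suppose a path from $p$ to $q$ meets $\mathcal H_N$ only in finitely many transverse crossings at general points. Mod $N$, the composite of the elements $[f_c(x)]^{\pm1}$ at these crossings is $g_q^-(g_p^-)^{-1}$.*

*Proof.* Let $x'$ and $x''$ be close to a crossing point $x$, on the positive and negative side respectively. Mod $N$, uniqueness gives $g_{x'}^-=g_x^-$ and $g_{x''}^-=g_x^0g_x^-$. So the product telescopes. ∎

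Since $\omega_{c^{-1}}=-\omega_c$, the identity map on the $X_\beta$ gives an anti-isomorphism between the groups for $c$ and $c^{-1}$. It reverses both the product $g$ and its factorization. Hence
$$f_{c^{-1}}(-x)=f_c(x).\tag{1}$$

Let $s$ be the first letter of $c$. Evaluating on simple roots gives
$$\omega_c(\alpha_s,v)=2\rho_s(v)-K(\alpha_s,v)=-\omega_{scs}(\alpha_s,v).\tag{2}$$
Thus $\omega_c(\alpha_s,\beta)\ge0$ for $\beta\in Q^+$, strictly if the support of $\beta$ contains a neighbour of $s$. On $V_{\langle s\rangle}$ the forms $\omega_c,\omega_{sc},\omega_{scs}$ agree, and $sv=v+\omega_c(\alpha_s^\vee,v)\alpha_s$. Expanding with (2) gives
$$\omega_{scs}(su,sv)=\omega_c(u,v)\qquad(u,v\in V).\tag{3}$$

**Lemma 3** (Recursion). *Let $s$ be the first letter of $c$, let $x$ be general, and let $\bar x$ be its restriction to $V_{\langle s\rangle}$.*

- **(a)** *If $x(\alpha_s)>0$, then $f_c(x)=f_{sc}(\bar x)$. In particular, $f_c(x)=1$ if $x$ vanishes on a vector of $Q^+\setminus V_{\langle s\rangle}$.*
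- **(b)** *If $x(\alpha_s)=0$, then $f_c(x)=1+y^{\alpha_s}$.*
- **(c)** *If $x(\alpha_s)<0$, then $f_c(x)$ is obtained from $f_{scs}(sx)$ by $y^\gamma\mapsto y^{s\gamma}$.*

Part (c) is the counterpart of a reflection functor [BGP] and of mutation invariance [GHKK, Theorem 1.24]; compare [Mou]. Here it reduces to the symmetry of binomial coefficients.

*Proof.* Write $g=Th$, where $T=T_{\alpha_s}$ and $h$ is the product attached to $sc$. In case (a), $T\in G_x^+$, so $g_x^0=h_x^0$. In case (b), $h_x^0=1$, and the factorization of $g$ is $(Th_x^+T^{-1})\,T\,h_x^-$.

For (c), use primes for objects attached to $scs$, so that $g'=hT'$. Put $u=ThT^{-1}\in G$ and $u'=T'^{-1}hT'\in G'$. For $\beta\in Q^+\cap V_{\langle s\rangle}$, let $e=-K(\alpha_s^\vee,\beta)\ge0$. By (2), both conjugations send
$$X_\beta\longmapsto\sum_{k=0}^e\binom ek X_{\beta+k\alpha_s}.$$
Since $s(\beta+k\alpha_s)=\beta+(e-k)\alpha_s$, this sum is invariant under $\sigma:X_\gamma\mapsto X_{s\gamma}$. Its degrees lie in $M=Q^+\cap sQ^+$. By (3), $\sigma$ is an isomorphism $G'_M\to G_M$. We have just shown that $\sigma(u')=u$, so $\sigma((u')^0_{sx})=u_x^0$.

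Now $g=uT$ with $T\in G_x^-$, and $g'=T'u'$ with $T'\in(G')^+_{sx}$. Hence $g_x^0=\sigma((g')^0_{sx})$. As $s$ preserves $Q$ and $Q^\vee$, this is (c). ∎

## 4. The real walls

For a positive real root $\beta$, the set $\operatorname{cut}(\beta)$ is finite. Indeed, if a canonical pair $\gamma,\gamma'$ cuts $\beta$, then $K(\beta,\gamma)>0$, say. The reflection in $\beta$ then sends $\gamma$ to a negative root, and a reflection has finitely many inversions.

Also, $\operatorname{cut}(\beta)$ is empty exactly when $\beta$ is simple. If $\beta$ is not simple, choose $i$ with $K(\alpha_i,\beta)>0$; then $\beta$ is a positive combination of $\alpha_i$ and $s_i\beta$.

**Lemma 4.** *Let $x\in\pm\mathcal T$ be general with $f_c(x)\ne1$. Then $f_c(x)=1+y^\beta$ for a positive real root $\beta$. The shard containing $x$ is $\mathfrak d_\beta$, and $x_\beta$ is in its relative interior.*

*Proof.* We prove the first assertion together with the following claim.

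> If $\beta$ is a positive combination of non-parallel positive roots $\gamma,\gamma'$, then $x$ and $x_\beta$ have the same strict signs on $\gamma$ and on $\gamma'$.

The second assertion follows by applying the claim to canonical pairs. By (1) we may assume $x\in\mathcal T$. Both $x$ and $x_\beta$ vanish on $\beta$. So, labelling the pair with $x(\gamma)<0<x(\gamma')$, we need only show $\omega(\gamma,\beta)>0$.

Induct on $n$ and then on $\ell(x)$, using Lemma 3. In case (a), $\beta$ lies in $V_{\langle s\rangle}$, hence so do $\gamma$ and $\gamma'$, and induction applies. In case (b), $\beta$ is simple and the claim is vacuous.

In case (c), $\ell(sx)=\ell(x)-1$, so the first assertion follows by induction. Note that $\gamma'\ne\alpha_s$. If also $\gamma\ne\alpha_s$, then $s\gamma$ and $s\gamma'$ are positive, and the claim follows by induction and (3). If $\gamma=\alpha_s$, then the support of $\beta$ is connected and properly contains $s$, so $\omega(\gamma,\beta)>0$ by (2). ∎

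Every point outside $\pm\mathcal T$ lies in $\delta^\perp$. Thus $f_c$ is nontrivial only on hyperplanes orthogonal to roots.

**Lemma 5** (Constancy). *Let $\beta$ be a positive real root or $\delta$, and let $x,x'\in\beta^\perp$ be general. Suppose no hyperplane $\gamma^\perp$ with $\gamma\in\operatorname{cut}(\beta)$ and $\omega(\gamma,\beta)\ne0$ separates them. Then $f_c(x)=f_c(x')$. In particular, $f_c$ is constant on the general points of each shard.*

*Proof.* Work mod $N$, with $N$ large. The arrangement $\mathcal H_N$ divides $\beta^\perp$ into finitely many cells. Following a shortest gallery of cells, we may assume that $x$ and $x'$ lie in adjacent cells. Their common facet spans $P^\perp$ for some plane $P\ni\beta$.

Let $C$ be the cone generated by the positive roots in $P$. By Lemma 2, the product around a small loop encircling the facet is $1$. All its factors lie in $G_C$, because only roots contribute.

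By hypothesis, either $\beta$ spans an extreme ray of $C$, or $\omega$ vanishes on $P$. In both cases, killing every $X_\phi$ with $\phi\notin\mathbb R\beta$ defines a homomorphism from $G_C$ to the abelian group $G_{\mathbb R\beta}$. It turns the loop relation into $[f_c(x)][f_c(x')]^{-1}=1$. ∎

The next lemma is the easy part of the known correspondence between shards and join-irreducible elements [RS, Proposition 3.1]. We include its proof, and we do not need the rest of that correspondence.

**Lemma 6.** *A shard $\Sigma\subseteq\beta^\perp$ containing a general point of $\mathcal T$ equals $\operatorname{Sh}(j)$ for some join-irreducible $j$.*

*Proof.* There are elements $w$ such that $\beta\in\operatorname{inv}(w)$ and $wD$ has a facet in $\Sigma$. Take a shortest one. Then $\beta=-w\alpha_r$ for a right descent $r$ of $w$.

Suppose $w$ has another right descent $r'$. Then $\langle r,r'\rangle$ is finite, and $w=uw_0$, where $w_0$ is its longest element and $u$ is shortest in its coset. Hence $\beta=u\alpha_t$ for some $t\in\{r,r'\}$.

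Take $p$ in the relative interior of the face $u(D\cap\alpha_r^\perp\cap\alpha_{r'}^\perp)\subseteq\Sigma$. The roots vanishing at $p$ lie in a plane with canonical roots $u\alpha_r,u\alpha_{r'}$, so none of them cuts $\beta$. Thus $p$ is in the relative interior of $\Sigma$. The facet of $utD$ in $\beta^\perp$ contains $p$, so it lies in $\Sigma$. But $\beta\in\operatorname{inv}(ut)$ and $ut$ is shorter than $w$, a contradiction. So $w$ is join-irreducible. ∎

**Lemma 7.** *Let $j$ be join-irreducible and let $x\in\operatorname{Sh}(j)$ be general. Then $f_c(x)\ne1$ if and only if $j$ is $c$-sortable.*

*Proof.* Let $W_I$ be a standard parabolic subgroup, with coordinate subspace $V_I$. We first note that $\beta_j\in V_I$ implies $j\in W_I$. Indeed, the parabolic factor $j_I\le j$ has inversion set $\operatorname{inv}(j)\cap V_I$, which contains $\beta_j$. So $j_I\not\le j_*$, and therefore $j_I=j$.

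By Lemma 5 we may take $x\in jD\cap j_*D$. Induct on $n$ and then on the length of $j$, using Lemma 3.

(a) If $x(\alpha_s)>0$, then $s\not\le j$. If $j\in W_{\langle s\rangle}$, apply induction to $sc$ and $\bar x$. Otherwise $j$ is not sortable, and $f_c(x)=1$ because $\beta_j\notin V_{\langle s\rangle}$.

(b) If $x(\alpha_s)=0$, then $\beta_j=\alpha_s$, so $j=s$. This element is sortable, and $f_c(x)\ne1$.

(c) If $x(\alpha_s)<0$, then $s\le j_*$. So $sj$ is a shorter join-irreducible element, with $(sj)_*=sj_*$. Apply induction to $scs$, $sj$ and $sx$. ∎

## 5. The imaginary wall

In affine type write $\delta=\sum m_i\alpha_i$ and $\delta^\vee=\sum m_i^\vee\alpha_i^\vee$. Then $K(\alpha_i,\alpha_i)$ is proportional to $m_i^\vee/m_i$. Let $\alpha=\alpha_{\rm aff}$ be the affine simple root, and put $m=m_{\rm aff}$. We use two standard facts [Kac, §§4.8, 6.1, 6.3].

- **(K1)** We have $m^\vee_{\rm aff}=1$. Also $m=1$, except in type $A_{2k}^{(2)}$, where $m=2$ and $m_i^\vee=2$ for all $i\ne{\rm aff}$.
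- **(K2)** Modulo $\mathbb R\delta$, each real root $\gamma$ is a positive multiple of a root in $\Phi_{\rm fin}$. The vector $\gamma+k\delta$ is a root for arbitrarily large $k$, and for every integer $k$ when $\gamma=\alpha$.

Define the *defect* by $\partial\gamma=\frac12\omega_c(\gamma,\delta^\vee)$. By (K2),
$$\mathfrak d_\infty=\{x\in\delta^\perp:x(\gamma)\le0\text{ for all real roots }\gamma\text{ with }\partial\gamma>0\}.$$
We get the same inequalities if $\gamma$ ranges only over positive real roots, or only over $\operatorname{cut}(\delta)$. So $\mathfrak d_\infty=\mathfrak d_\delta$. These are exactly the root inequalities that $x_\delta$ satisfies strictly. Hence $x_\delta$ is in the relative interior of $\mathfrak d_\infty$, and $\mathfrak d_\infty$ is the union of the shards in $\delta^\perp$ containing $x_\delta$.

For a positive real root $\gamma$, a *forward rotation* replaces $(c,\gamma)$ by $(scs,s\gamma)$, where $s$ is the first letter of $c$. A *backward rotation* uses the last letter. If $\gamma=\alpha_s$, the move is not made and we say that rotation *stops*. Rotations preserve positivity, and by (3) they preserve the defect. The following argument is classical; see [DR, CB].

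**Lemma 8.** *In affine type, repeated forward rotation stops exactly when $\partial\gamma>0$. If it stops at $\alpha_i$, then $\partial\gamma=m_i^\vee$. Repeated backward rotation stops exactly when $\partial\gamma<0$. In finite type, at least one of the two stops.*

*Proof.* By (2), $\partial\alpha_i$ equals $m_i^\vee$ if $s_i$ is the first letter, and $-m_i^\vee$ if it is the last.

Suppose neither rotation stops. Then $c^k\gamma$ is positive for all $k\in\mathbb Z$. In affine type $c$ has finite order $l$ on $V/\mathbb R\delta$, so $c^{lk}\gamma=\gamma+ka\delta$ for some $a$, and positivity forces $a=0$. Thus in both types the orbit of $\gamma$ is finite.

The sum of the orbit is nonzero and fixed by $c$. It is then fixed by each $s_i$, because $s_i$ changes only the $i$th coordinate. In finite type this is impossible. In affine type the sum is a multiple of $\delta$, so $\partial\gamma=0$. ∎

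Read indices modulo $n$, and put $w_k=s_1\cdots s_k$ and $\pi_k=w_{k-1}\alpha_k$ for $k\ge1$. In affine type, Lemma 8 shows that the $\pi_k$ are exactly the positive roots of positive defect. (Each $\pi_k$ is positive because it arises from $\alpha_k$ by backward rotations, which cannot stop.) In particular, the words $w_k$ are reduced, with $\operatorname{inv}(w_k)=\{\pi_1,\dots,\pi_k\}$.

**Proposition 9.** *For general $x\in\delta^\perp$, we have $f_c(x)=f_\delta$ if $x\in\mathfrak d_\infty$, and $f_c(x)=1$ otherwise.*

*Proof.* Suppose $x\notin\mathfrak d_\infty$. Then there is a least $k$ with $x(\pi_k)>0$. Applying Lemma 3(c) $k-1$ times and then Lemma 3(a) gives $f_c(x)=1$, since $\delta$ has full support.

By Lemma 5, $f_c$ takes a single value $F$ on the general points of $\mathfrak d_\infty$. Applying Lemma 3(c) near $x_\delta$, and using (3), shows that $F$ is the same for $c$ and $scs$. So we may assume that $\alpha=\alpha_1$. Then $\partial\alpha=1$. We compute $F$ in three steps.

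*Step 1: choice of a point.* Take a general $x\in\delta^\perp$ very close to $x_\delta+\varepsilon K(\alpha,\cdot)$, where $\varepsilon>0$ is small. Then $x\in\mathfrak d_\infty$. Let $R$ be the set of positive roots on which $x$ is negative. Each $\gamma\in R$ satisfies either $\partial\gamma\ge1$, or $\partial\gamma=0$ and $K(\alpha,\gamma)\le0$.

We claim that *no $\alpha+k\delta$ is a sum of two or more elements of $R$*, with repetitions allowed. In such a sum, one term $\gamma$ has defect $1$ and the others have defect $0$. So $K(\alpha,\gamma)\ge K(\alpha,\alpha)$.

By Lemma 8, $\gamma$ is conjugate to some $\alpha_i$ with $m_i^\vee=1$. By (K1) we have $m_i\ge m$, and so $K(\gamma,\gamma)\le K(\alpha,\alpha)$. Therefore $K(\alpha-\gamma,\alpha-\gamma)\le0$, that is, $\gamma-\alpha\in\mathbb R\delta$. Then $x$ vanishes on the sum of the other terms, although it is negative on each of them. This proves the claim.

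*Step 2: the factor $g_x^-$.* Work mod $N$. Walk from the interior of $D$, where $g^-=1$, through $w_1D,\dots,w_lD$, and then straight to $x$. Choose the path so that it meets $\mathcal H_N$ at general points.

The path crosses each root hyperplane at most once, always from the positive side. By Lemma 3(c) and (b), the crossing from $w_{k-1}D$ to $w_kD$ contributes $T_{\pi_k}$. The path reaches $x$ from the positive side of $\delta^\perp$, where $g^-$ already equals $g_x^-$. So Lemmas 2 and 4 express $g_x^-$ as a product of elements $T_\gamma$ with $\gamma\in R$. For $l$ large, every root $\alpha+k\delta$ with $k\ge0$ and height at most $N$ occurs exactly once.

Apply this product to $z_1$. Each $T_\gamma$ multiplies a monomial by a power of $1+y^\gamma$. By Step 1, the monomial $z_1y^{\alpha+k\delta}$ arises only from the linear term of $T_{\alpha+k\delta}(z_1)$. Its coefficient is $\rho_1((\alpha+k\delta)^\vee)=1+mk$. Letting $N$ grow, the terms of $g_x^-(z_1)$ with $y$-exponent in $\alpha+\mathbb Z\delta$ sum to
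$$z_1y^\alpha H,\qquad H=\sum_{k\ge0}(1+mk)y^{k\delta}.$$

*Step 3: comparison of coefficients.* Since $T_{\alpha_i}$ fixes $z_1$ for $i>1$, we have $g(z_1)=z_1(1+y^\alpha)$. The factorization $g=g_x^+[F]g_x^-$ gives
$$[F]\,g_x^-(z_1)=(g_x^+)^{-1}(z_1+z_1y^\alpha).$$
Compare the terms with $y$-exponent in $\alpha+\mathbb Z\delta$.

On the left, $[F]$ preserves exponents modulo $\delta$. It multiplies these terms by $F$ raised to the power $\rho_1(\delta^\vee)+\omega(\delta^\vee,\alpha)=1-2=-1$. So they sum to $z_1y^\alpha H/F$.

On the right, $(g_x^+)^{-1}$ sends each monomial to itself plus terms whose exponents have larger $x$-value. Since $x(\alpha+k\delta)=x(\alpha)<0$, the only such term is $z_1y^\alpha$.

Hence $F=H=(1+(m-1)y^\delta)(1-y^\delta)^{-2}$, which is $f_\delta$ by (K1). ∎

## 6. Proof of Theorem 1

**Part (1).** A general point $x$ lies in at most one wall of $\mathfrak D$. The function on that wall is $f_c(x)$, and $f_c(x)=1$ if there is no such wall. For $x\notin\delta^\perp$ this follows from Lemmas 4, 6 and 7 and equation (1). For $x\in\delta^\perp$ it is Proposition 9.

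By Lemma 4, each real wall of $\mathfrak D$ is $(\mathfrak d_\beta,f_\beta)$ for its normal $\beta$. So each hyperplane contains at most one wall, and $\mathfrak D$ is a scattering diagram. A generic path can be perturbed to one as in Lemma 2 without changing its composite mod $N$. Hence $\mathfrak D$ is consistent.

The simple reflections lie in $J_c$ and give the walls $(\alpha_i^\perp,1+y_i)$. Every other wall is a proper convex subcone of its hyperplane $\beta^\perp$: for real $\beta$ because $\operatorname{cut}(\beta)\ne\emptyset$, and for $\delta$ because $\partial\alpha_1>0$. Such a wall has $x_\beta$ in its relative interior, so it cannot contain $-x_\beta$. Thus it is outgoing. This proves (1).

**Parts (2) and (3).** In finite or affine type, let $\mathcal N_c$ be the set of positive real roots $\beta$ such that $f_c\ne1$ somewhere on $\beta^\perp$. By Lemma 4 and the description of $\mathfrak d_\infty$ in Section 5, it remains to show that $\mathcal N_c=\Phi_c^+\setminus\{\delta\}$ in affine type.

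Membership in $\mathcal N_c$ is invariant under rotation. Indeed, by Lemmas 4 and 5 it can be tested at any general $x\in\beta^\perp$ close to $x_\beta$. For the first letter $s$ we have $x_\beta(\alpha_s)\le0$. So if $\beta\ne\alpha_s$, we may choose $x$ with $x(\alpha_s)<0$ and apply Lemma 3(c) and (3).

Simple roots belong to $\mathcal N_c$, and hence so does every root whose rotation stops. In finite type this is every positive root, by Lemma 8.

Now let the type be affine, and suppose the $i$th coordinate of $c^k\beta$ is zero. Either some rotation of $\beta$ stops, or we can rotate to $c^k\beta$ and then rotate forward $i-1$ more times. In the second case $s_i$ has become the first letter and the root lies in $V_{\langle s_i\rangle}$, so Lemma 3(a) and the finite case apply. In both cases $\beta\in\mathcal N_c$.

Conversely, let $\beta\in\mathcal N_c$, with $f_c(x)\ne1$ at $x\in\beta^\perp$. By (1), assume $x\in\mathcal T$. After finitely many uses of Lemma 3(c), we reach case (a) or (b). At that point the rotated root $s_k\cdots s_1\beta$ has a zero coordinate. In the two-sided sequence obtained by applying the reflections cyclically, each coordinate changes at most once every $n$ steps. So the same coordinate vanishes on some element of the $c$-orbit of $\beta$. ∎

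## 7. The three fans

The remaining results of [RS], Theorems 2.9 and 2.10, compare fans defined in earlier papers. We first recall those fans and the published facts about them that we use.

**The scattering fan** [R20b, §3]. Two points are in the same class if they are joined by a path along which the set of walls of $\mathfrak D$ containing the point is constant. The closures of the classes and their faces form a complete fan $\operatorname{ScatFan}^T(B)$. Each class contains the relative interior of its closure.

**The mutation fan** [R14, §5]. Append the coordinates $x(\alpha_i^\vee)$ as a row below $B^T$. Write $x\equiv x'$ if the two rows have the same signs after every sequence of mutations. The classes are convex, and their closures and faces form a complete fan $\mathcal F_{B^T}$. It contains the $\mathbf g$-vector fan [R14, Theorem 8.7] and is refined by the scattering fan [R20b, Theorem 4.10]. Mutation maps carry both fans to the corresponding fans of the mutated matrix [R14, Proposition 7.3; R20b, Corollary 4.4].

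**The cluster fan** [RS20]. Put $E=\frac12(K+\omega)$. That paper defines a complete simplicial fan $\operatorname{Fan}_c$ in $V$ and a homeomorphism $\nu_c:V\to V^*$, linear on its cones. On the positive orthant, $\nu_c(v)=-E(\cdot,v)$. We use the following facts from [RS20, Theorem 1.1 and §§2–6], where the hyperplane $\ker\partial$ is called $U^c$.

- The cones not containing $\delta$ map to the $\mathbf g$-vector fan.
- The positive real roots of defect zero are nonnegative combinations of a subset $\Xi$ of them. This subset is partitioned into cycles $(\xi_i)_{i\in\mathbb Z/r}$ with $\sum(r-1)=n-2$. Each cycle sums to a positive multiple of $\delta$, and these sums account for all linear relations.
- With the cycles suitably oriented, $E(\xi_i^\vee,\xi)$ is $1$ for $\xi=\xi_i$, is $-1$ for $\xi=\xi_{i+1}$, and is $0$ for all other $\xi\in\Xi$.
- The real roots of defect zero in $\Phi_c^+$ are the *arcs* $\xi_{a,b}=\xi_a+\dots+\xi_{b-1}$ with $0<b-a<r$. The roots in the span of $\xi_a,\dots,\xi_{b-1}$ form a system of type $A$ with these simple roots.
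- The cones containing $\delta$ are spanned by $\delta$ and a set of arcs, any two of which are nested or *spaced* (disjoint and non-adjacent). The maximal ones have dimension $n-1$.

**Theorem 10** (Reading–Stella). *If $B$ is mutation equivalent to an acyclic matrix of affine type, then $\operatorname{ScatFan}^T(B)=\mathcal F_{B^T}$. If $B$ is acyclic of affine type, both fans equal $\nu_c(\operatorname{Fan}_c)$.*

*Proof.* We may assume that $B$ is acyclic.

*The mutation fan.* It suffices to show that points $x\equiv x'$ lie in the same walls. Mutation at the first or last letter $s$ replaces $c$ by $scs$. By the mutation formula, it sends $x$ to $sx$ if $s$ is first and $x(\alpha_s)\le0$, or if $s$ is last and $x(\alpha_s)\ge0$. Also, $\equiv$ is preserved by restriction to a coordinate subspace and its submatrix.

For a real wall $\mathfrak d_\beta$, in finite or affine type, induct on $n$; the case $n=1$ is trivial. For $n\ge2$, induct also on the number of rotations needed to give $\beta$ proper support, which is finite by Section 6. If $\beta$ has proper support, then by its definition $\mathfrak d_\beta$ is the preimage of a wall of lower rank. Otherwise, for the first letter $s$, Lemma 3 gives
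$$\mathfrak d_\beta^{\,c}=\{x:x(\alpha_s)\le0,\ sx\in\mathfrak d_{s\beta}^{\,scs}\},$$
first at general points and then by taking closures. By (1), the same holds for the last letter with the inequality reversed. In each case induction applies.

The wall $\mathfrak d_\infty$ is defined by the inequalities $x(\pi_k)\le0$ together with the reverse inequalities for the roots $\pi_k$ of $c^{-1}$. (By (K2), these force $x(\delta)=0$.) They are successive sign conditions along the mutation sequences $1,2,\dots$ and $n,n-1,\dots$. So $x\equiv x'$ agree on this wall too.

*The cluster fan.* Let $\Omega$ be the complement of the support of the $\mathbf g$-vector fan. A point $x\in\Omega$ has the form $\nu_c(v)$, where $v=t\delta+\sum v_\xi\xi$, $t>0$, and the coefficients on each cycle have minimum $0$. Within one cycle write $v_i$ for $v_{\xi_i}$.

Let $\gamma$ and $\xi$ be positive real roots with $\partial\xi=0$. Rotate both until $\gamma$ stops, and apply (2). This gives $E(\gamma,\xi)\ge0$ if $\partial\gamma>0$, and $\omega(\gamma,\xi)\le0$ if $\partial\gamma<0$. The first inequality shows that $x$ satisfies the inequalities of $\mathfrak d_\infty$ strictly, and clearly $x(\delta)=0$. So a real wall through $x$ must have an arc $\beta=\xi_{a,b}$ as its normal.

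Among the inequalities $x(\gamma)\le0$ defining $\mathfrak d_\beta$, none has $\partial\gamma<0$, and those with $\partial\gamma>0$ hold at $x$. The arc $\beta$ has only one expression as a nonnegative combination of $\Xi$. So the remaining inequalities come from the type $A$ splittings $\beta=\xi_{a,i}+\xi_{i,b}$. The formula for $E$ gives $\omega(\xi_{i,b},\beta)>0$ and $x(\xi_{i,b}^\vee)=v_b-v_i$. Therefore
$$x\in\mathfrak d_\beta\iff v_a=v_b\ \text{ and }\ v_b\le v_i\text{ for all }a<i<b.\tag{4}$$

The components of the sets $\{i:v_i\ge u\}$, for $u>0$, are pairwise nested or spaced arcs. With $\delta$, they span the cone that has $v$ in its relative interior. Send an index $a$ to the component of $\{i:v_i\ge v_a\}$ containing it. This maps each cycle onto the set consisting of these arcs and the whole cycle. By (4), these maps are all injective exactly when $x$ lies on no real wall. Thus the points of $\Omega$ on no real wall are exactly the relative interior points of the $(n-1)$-dimensional cones containing $\nu_c(\delta)$.

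Let $C$ be such a cone. Its relative interior lies in one scattering class, with closure $C'\subseteq\delta^\perp$. Since $C'$ is not a $\mathbf g$-vector cone, its relative interior lies in $\Omega$, and it meets no real wall. By connectedness, $C'=C$. So $\nu_c(\operatorname{Fan}_c)$ is a subfan of the scattering fan. Being complete, it is the whole fan. ∎
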